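\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\Qk}{\mathrm{Q}(\kappa)}
\newcommand{\mcg}{\mathrm{MCG}(S)}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\lsl}{l^{\,\mathrm{SL}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Veech surfaces and crooked curves\\ without the orbit closure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forester, Tang, and Tao proved that a half-translation surface is a Veech surface exactly when the $\SL$--infimal lengths of its crooked simple closed curves are bounded away from zero. Their proof depends on the orbit closure theorem of Eskin, Mirzakhani, and Mohammadi.

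We give a short proof that avoids this theorem. In its place we use the existence of periodic surfaces in horocycle orbit closures and the polynomial growth of the powers of a unipotent matrix.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g$ with $p$ marked points, where $3g-3+p\geq 1$. Write $\QD(S)$ for the space of nonzero quadratic differentials on $S$, taken up to isotopy. Its points are also known as half-translation surfaces, and $\SL$ acts on them by deforming their flat charts. One calls $q$ a \emph{Veech surface} when the derivatives of its affine automorphisms form a lattice in $\SL$ \cite{Vee89}.

Every essential simple closed curve $\alpha$ has a geodesic representative on $q$ made of saddle connections. The curve is \emph{straight} on $q$ if these are all parallel, and \emph{crooked} otherwise. With $l_\alpha(q)$ denoting its length, the \emph{$\SL$--infimal length} of $\alpha$ is
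\[
  \lsl_\alpha(q)=\inf_{A\in\SL} l_\alpha(Aq).
\]
Forester, Tang, and Tao showed that these numbers detect Veech surfaces. We reprove their main theorem, together with its refinement on density.

\begin{theorem}[\cite{FTT18}]\label{main}
Let $q$ be a half-translation surface.
\begin{enumerate}
\item If $q$ is a Veech surface, there is $\epsilon>0$ such that $\lsl_\alpha(q)\geq\epsilon$ for all curves $\alpha$ that are crooked on $q$.
\item If $q$ is not a Veech surface, there is $a>0$ such that the set $\{\lsl_\alpha(q):\alpha\text{ is crooked on }q\}$ contains a dense subset of $[0,a]$.
\end{enumerate}
In particular, $q$ is a Veech surface if and only if it has no short crooked curves.
\end{theorem}

Part (i) is the easy half. The proof of (ii) in \cite{FTT18} goes as follows. The orbit closure of a non-Veech surface contains a path whose endpoints lie in different $\SL$--orbits. By a rigidity lemma of Duchin, Leininger, and Rafi \cite{DLR10}, some curve is straight at one end of the path and crooked at the other, and the intermediate value theorem produces short crooked curves. The necessary continuity comes from the auxiliary polygon of Tang and Webb \cite{TW18}. The path comes from the orbit closure theorem \cite{EMM15}, which rests on the measure classification of Eskin and Mirzakhani \cite{EM18}.

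We keep this outline. Continuity needs only a few lines and no polygon (Proposition~\ref{continuity}). Our main contribution is a direct proof that the path exists.

\begin{theorem}\label{paths}
Let $X$ be a closed subset of a stratum of unit-area surfaces in $\QD(S)$, invariant under $\SL$ and the mapping class group. If every path in $X$ lies in a single $\SL$--orbit, then every surface in $X$ is a Veech surface.
\end{theorem}

The statement also follows from \cite{EMM15}; the point is its proof. The idea is that a Dehn multitwist acts unipotently on periods. If it is affine on a surface $x\in X$ but not on surfaces of $X$ arbitrarily near $x$, then its powers move those surfaces in tiny steps along polynomial curves, and these curves converge to a path in $X$ that leaves the orbit of $x$. So affine multitwists persist in $X$. Two of them, in different directions, determine an orbit, and hence the orbits in $X$ are isolated.

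The proof quotes one result that \cite{FTT18} does not use: the theorem of Smillie and Weiss \cite{SW04} that horocycle orbit closures contain periodic surfaces. The other quoted results are classical, and all are stated in Section~\ref{background}.

Several of the ideas are borrowed. Producing curves in a closed invariant set from unipotent drift is the method of Margulis \cite{Mar89}; unipotent methods were applied to a stratum by Calta and Wortman \cite{CW10}. The torus of twists in Lemma~\ref{twist} comes from \cite{SW04}. That two transverse multitwists determine an orbit goes back to Thurston and Veech, and is central in \cite{SW10}. Closest to Theorem~\ref{paths} is a result of Chaika and Lindsey \cite{CL19}: a translation surface is Veech if every minimal set of the horocycle flow in its orbit closure is a periodic orbit. Recently Gottlieb Fenves \cite{GF26} showed that completely parabolic translation surfaces are Veech. Both of those proofs depend on \cite{EMM15}.

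\section{Background}\label{background}

\subsection{Half-translation surfaces and affine maps}

The \emph{singularities} of $q$ are its zeros and all the marked points; affine automorphisms are required to preserve this set. Let $\QD^1(S)$ be the set of unit-area surfaces, and let $\Qk\subset\QD^1(S)$ be a stratum, in which the orders at the marked points and at the other zeros are prescribed. Some of the results quoted below are usually stated for translation surfaces without removable singularities. The general case follows by passing to a finite cover branched over the singularities.

The mapping class group $\mcg$ acts by pullback and commutes with $\SL$. A mapping class $f$ is affine on $x$ with derivative $\pm D$ exactly when $f^*x=Dx$. Such matrices $D$ form a discrete group $\Gamma_x\leq\SL$, and $\Gamma_{f^*(Ax)}=A\Gamma_xA^{-1}$ for all $f\in\mcg$ and $A\in\SL$.

Put $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. A direction is \emph{periodic} on $x$ if the saddle connections in that direction cut $x$ into cylinders. Suppose the horizontal direction is periodic, with cylinders of circumferences $c_j$ and heights $h_j$, and that $T\neq0$ is an integer multiple of every $c_j/h_j$. Then a product of Dehn twists in the cylinders is affine on $x$, with derivative $u_T$. We call such a map, in any direction, an \emph{affine multitwist}, and we take its derivative to be unipotent.

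\subsection{Geodesic representatives and measured foliations}

Let $\nu_q^\theta$ be the measured foliation of $q$ in direction $\theta\in\R\mathrm{P}^1$, and let $\PMF(q)\subset\PMF(S)$ be the set of projective classes of these foliations. The map $(q,\theta)\mapsto\nu_q^\theta$ is continuous \cite{HM79}, as is the intersection number $i$ of measured foliations.

Geodesic representatives may pass through marked points; see \cite[\S2.4]{DLR10}. If a representative of $\alpha$ on $q$ consists of saddle connections with holonomy vectors $v_1,\dots,v_m$, listed with multiplicity, then
\begin{equation}\label{lengths}
  l_\alpha(Aq)=\sum_j |Av_j|
  \qquad\text{and}\qquad
  i(\nu_q^\theta,\alpha)=\sum_j |v_j\wedge e^{i\theta}|.
\end{equation}
Thus $\alpha$ is straight on $q$ if and only if $i(\nu_q^\theta,\alpha)=0$ for some $\theta$. Also $l_\alpha(q)=\frac12\int_0^\pi i(\nu_q^\theta,\alpha)\,d\theta$, so $l_\alpha$ is continuous.

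\subsection{Rigidity}

A quadratic differential is determined by its horizontal and vertical measured foliations \cite[Theorem~3.1]{GM91}. A matrix of positive determinant can move any two directions to the axes and rescale both transverse measures at will. So for $q,q'\in\QD^1(S)$,
\begin{equation}\label{twofoliations}
  \text{if $\PMF(q)$ and $\PMF(q')$ share two points, then } q'\in\SL\cdot q.
\end{equation}
The next lemma and its proof are due to Duchin, Leininger, and Rafi. We include the argument in the form we need.

\begin{lemma}[{\cite[Lemma~22]{DLR10}}]\label{rigidity}
Let $q,q'\in\QD^1(S)$. If every curve that is straight on $q$ is straight on $q'$, then $q'\in\SL\cdot q$.
\end{lemma}

\begin{proof}
For almost every $\theta$, the foliation $\nu_q^\theta$ has no saddle connections and is uniquely ergodic \cite{KMS86}. It then has zero intersection number only with its own multiples \cite{Ree81}. Fix such a $\theta$. Directions of cylinders are dense \cite{Mas86}, so there are curves $\alpha_n$ that are straight on $q$ in directions $\theta_n\to\theta$. They are straight on $q'$ in some directions $\theta_n'$. After passing to a subsequence, $\theta_n'\to\theta'$ and $[\alpha_n]\to[\mu]$ in $\PMF(S)$. By continuity, $i(\mu,\nu_q^\theta)=0=i(\mu,\nu_{q'}^{\theta'})$. Hence $[\nu_q^\theta]=[\mu]=[\nu_{q'}^{\theta'}]$. Do this for two values of $\theta$ and apply \eqref{twofoliations}.
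\end{proof}

\subsection{Period coordinates}

Fix $x\in\Qk$. Let $\hat S$ be its orientation double cover, which may be disconnected, and let $\hat\Sigma\subset\hat S$ be the preimage of the singularities. The square root of $x$ is an $\R^2$--valued closed form $\omega=(\omega_1,\omega_2)$ on $\hat S$. Let $H$ be the $(-1)$--eigenspace of the deck involution in $H^1(\hat S,\hat\Sigma;\R)$. Surfaces near $x$ with the same orders of singularities, and of any area, are parametrized by their period classes, which fill a neighborhood of $[\omega]$ in $H\otimes\R^2$ \cite{Vee90}. Matrices act through the factor $\R^2$. By Teichm\"uller's theorem, $A\mapsto Ax$ is a proper embedding of $\SL/\{\pm I\}$. Therefore
\begin{equation}\label{localorbit}
  \text{every surface of $\SL\cdot x$ close enough to $x$ has period class $A[\omega]$ for some $A$.}
\end{equation}

We now choose a slice transverse to the orbit. Let $P\subset H$ be spanned by $[\omega_1]$ and $[\omega_2]$, and let
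\[
  W=\Big\{\xi\in H : \int_{\hat S}\xi\wedge\omega_1=\int_{\hat S}\xi\wedge\omega_2=0\Big\},
  \qquad V=W\otimes\R^2 .
\]
Since $\int_{\hat S}\omega_1\wedge\omega_2>0$, we have $H=P\oplus W$. For small $v\in V$, let $x_v\in\Qk$ be the surface with period class $[\omega]+v$, rescaled to have unit area.

\begin{lemma}\label{slice}
The surfaces $x_v$ have the following properties.
\begin{enumerate}
\item If $v$ is small and $x_v\in\SL\cdot x$, then $v=0$.
\item If $y_n\to x$ in $\Qk$, then for large $n$ we can write $y_n=A_nx_{v_n}$, with $A_n\to I$ in $\SL$ and $v_n\to0$ in $V$.
\item If $f$ is an affine multitwist of $x$ with derivative $D$, there is a linear map $L\colon V\to V$ with $(L-I)^3=0$ such that $D^{-1}f^*x_v=x_{Lv}$ for all small $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement $P\otimes\R^2$ of $V$ consists of the classes $B[\omega]$, where $B$ is any $2\times2$ matrix. So (i) follows from \eqref{localorbit}. For (ii), write the period class of $y_n$ as $B_n[\omega]+w_n=B_n([\omega]+B_n^{-1}w_n)$, where $B_n\to I$ and $w_n\to0$ in $V$, and rescale $B_n$ to have determinant one.

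For (iii), lift $f$ to a multitwist $\hat f$ of $\hat S$, so that $\hat f^*\omega=D\omega$. The map $y\mapsto D^{-1}f^*y$ fixes $x$, preserves area, and acts on period classes near $[\omega]$ by $L=\hat f^*\otimes D^{-1}$. As $\hat f^*$ preserves $P$ and the wedge pairing, it preserves $W$, and so $L$ preserves $V$. The twisting curves are disjoint, so $(\hat f^*-I)^2=0$. Also $(D^{-1}-I)^2=0$, and together these give $(L-I)^3=0$.
\end{proof}

\subsection{Veech surfaces and periodic surfaces}

We quote three results.

\begin{theorem}[Veech \cite{Vee89}]\label{veech}
Every parabolic element of $\Gamma_x$ has a nontrivial power that is the derivative of an affine multitwist. If $x$ is a Veech surface, then the direction of every saddle connection is periodic and is fixed by a parabolic element of $\Gamma_x$.
\end{theorem}

\begin{theorem}[Smillie; see {\cite[Theorem~1.3]{SW10}}]\label{smillie}
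If $\mcg\cdot\SL\cdot x$ is closed in $\Qk$, then $x$ is a Veech surface.
\end{theorem}

\begin{theorem}[Smillie--Weiss \cite{SW04}]\label{minimal}
For every $y\in\Qk$, the closure in $\Qk$ of $\mcg\cdot\{u_sy:s\in\R\}$ contains a surface whose horizontal direction is periodic.
\end{theorem}

\section{Continuity of infimal length}

The following statement is proved in \cite{FTT18} using the auxiliary polygon. Here is a direct argument.

\begin{proposition}\label{continuity}
For each curve $\alpha$, the function $\lsl_\alpha$ is continuous on $\QD^1(S)$, and it vanishes exactly where $\alpha$ is straight.
\end{proposition}

\begin{proof}
If $\alpha$ is straight on $q_0$, contracting its direction shows that $\lsl_\alpha(q_0)=0$. An infimum of nonnegative continuous functions is continuous at each of its zeros.

Suppose $\alpha$ is crooked on $q_0$. The function $w(q)=\min_\theta i(\nu_q^\theta,\alpha)$ is continuous, and $w(q_0)>0$. Given $A\in\SL$, let $e$ be a unit vector that $A$ stretches most. Then $|Av|\geq\norm{A}\,|\langle v,e\rangle|$ for all $v$, so \eqref{lengths} gives $l_\alpha(Aq)\geq\norm{A}\,w(q)$. Only matrices with $\norm{A}\leq l_\alpha(q)/w(q)$ can therefore affect the infimum. For $q$ near $q_0$, it follows that $\lsl_\alpha(q)$ is the minimum of $l_\alpha(Aq)$ over a fixed compact set of matrices. Hence it is continuous and positive there.
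\end{proof}

\section{Paths in invariant sets}

In this section we prove Theorem~\ref{paths}. Throughout, $X\subset\Qk$ is closed and invariant under $\SL$ and $\mcg$, and every path in $X$ lies in a single $\SL$--orbit. We use the last hypothesis twice: first to find affine multitwists, and then to show that they persist.

\begin{lemma}\label{twist}
If the horizontal direction is periodic on $x\in X$, then $x$ has an affine multitwist with derivative $u_T$ for some $T>0$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the horizontal cylinders, and put $\tau_j=c_j/h_j$. We must show that the $\tau_j$ are commensurable. For $t\in\R^m$, let $x(t)$ be obtained from $x$ by applying $u_{t_j}$ to each $C_j$. Then $x(s,\dots,s)=u_sx$, and adding $\tau_j$ to $t_j$ changes $x(t)$ by a Dehn twist. So $x(t)\in X$ for every $t$ in the closure of the group
\[
  \R(1,\dots,1)+(\tau_1\Z\times\dots\times\tau_m\Z).
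\]
If the $\tau_j$ are not commensurable, then by Kronecker's theorem this closure contains a line $\R t$ other than the diagonal. The path $s\mapsto x(st)$ lies in $X$, hence in $\SL\cdot x$. For small $s\neq0$, \eqref{localorbit} says that a single matrix $A$ takes the periods of $x$ to those of $x(st)$. Looking at a horizontal saddle connection and at one crossing $C_j$, we find that $A=u_{st_j}$. This holds for every $j$, so $t$ lies on the diagonal, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{drift}
Let $f$ be an affine multitwist of $x\in X$, with derivative $D$. Then $f^*x_v=Dx_v$ for every sufficiently small $v\in V$ such that $x_v\in X$.
\end{lemma}

\begin{proof}
Let $L=I+N$ be the map from Lemma~\ref{slice}(iii). Fix a norm on $V$, and choose $r>0$ so that parts (i) and (iii) of that lemma apply whenever $\norm{v}\leq2r$. Consider the compact set
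\[
  K=\{v\in V:\norm{v}\leq 2r,\ x_v\in X\}.
\]
By (i) and the hypothesis on $X$, every path in $K$ starting at $0$ is constant. By (iii) and the invariance of $X$, if $v\in K$ and $\norm{Lv}\leq 2r$, then $Lv\in K$.

It suffices to show that $Nv=0$ for all small $v\in K$. Suppose instead that $v_n\to0$ in $K$, with $Nv_n\neq0$ and $\norm{v_n}\leq r$. Define real numbers $k_n>0$ by
\[
  k_n\norm{Nv_n}+k_n^2\norm{N^2v_n}=r .
\]
Then $k_n\to\infty$. After passing to a subsequence, $k_nNv_n\to a$ and $k_n^2N^2v_n\to b$, where $\norm{a}+\norm{b}=r$. Since $N^3=0$,
\[
  L^kv_n=v_n+kNv_n+\binom{k}{2}N^2v_n .
\]
For integers $0\leq k\leq k_n$ this vector has norm at most $2r$, so it lies in $K$ by induction on $k$. Now fix $t\in[0,1]$, take $k=\lfloor tk_n\rfloor$, and let $n\to\infty$. We obtain
\[
  ta+\tfrac12t^2b\in K\qquad\text{for all }t\in[0,1].
\]
This is a nonconstant path in $K$ starting at $0$, a contradiction.
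\end{proof}

\begin{lemma}\label{two}
For every $y\in X$, the group $\Gamma_y$ contains two parabolic elements that fix different directions.
\end{lemma}

\begin{proof}
By Theorem~\ref{minimal}, some sequence $y_n=f_n^*(u_{s_n}y)$ converges to a surface $x\in X$ whose horizontal direction is periodic. Write $y_n=A_nx_{v_n}$ as in Lemma~\ref{slice}(ii), and note that $x_{v_n}\in X$. By Lemmas~\ref{twist} and~\ref{drift}, there is $T>0$ such that $u_T\in\Gamma_{x_{v_n}}$ for all large $n$. Hence $\Gamma_y$ contains the parabolic elements
\[
  u_{-s_n}\,(A_nu_TA_n^{-1})\,u_{s_n}.
\]
Conjugation by $u_s$ does not change the lower left entry of a matrix, and $A_n\to I$. So for every $y\in X$, the group $\Gamma_y$ contains a sequence of parabolic elements whose lower left entries tend to $0$.

Suppose that all parabolic elements of some $\Gamma_y$ fix the same direction. After rotating $y$, this direction is vertical, and they all have the form $\pm\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c\neq0$. Then $c$ takes arbitrarily small values, contradicting the discreteness of $\Gamma_y$.
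\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
Let $x\in X$. By Lemma~\ref{two} and Theorem~\ref{veech}, $x$ has affine multitwists $f_1,f_2$ whose derivatives $D_1,D_2$ fix different directions. The traces of $D_1D_2^{\pm1}$ are $2\pm c$ for some $c\neq0$. Inverting $f_2$ if necessary, we may assume that $D=D_1D_2$ is hyperbolic. Then $f=f_1f_2$ is pseudo-Anosov, and so has exactly two fixed points in $\PMF(S)$ \cite{FLP79}.

If $v$ is small and $x_v\in X$, then Lemma~\ref{drift} shows that $f$ is affine with derivative $D$ on $x_v$ as well as on $x$. On both surfaces, the foliations in the eigendirections of $D$ represent the two fixed points of $f$. So $x_v\in\SL\cdot x$ by \eqref{twofoliations}. By Lemma~\ref{slice}(ii), the orbit $\SL\cdot x$ contains a neighborhood of $x$ in $X$.

Thus every $\SL$--orbit in $X$ is open in $X$. The complement of $\mcg\cdot\SL\cdot x$ in $X$ is a union of such orbits, so $\mcg\cdot\SL\cdot x$ is closed. Theorem~\ref{smillie} now shows that $x$ is a Veech surface.
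\end{proof}

\section{The infimal length spectrum}

\begin{proof}[Proof of Theorem~\ref{main}]
Rescaling $q$ multiplies all lengths by the same constant, so we may assume that $q$ lies in a unit-area stratum $\Qk$.

(i) We recall the standard bound on virtual triangles \cite{Vor96,SW10}. By Theorem~\ref{veech}, the directions of saddle connections on $q$ are periodic. They fall into finitely many $\Gamma_q$--orbits, since a lattice has finitely many cusps. In each such direction, multiply the least length of a saddle connection by the least height of a cylinder. This product is $\Gamma_q$--invariant, so it is bounded below by some $\delta>0$. A saddle connection in any other direction crosses one of the cylinders completely. Hence $|v\wedge v'|\geq\delta$ for the holonomy vectors $v,v'$ of any two non-parallel saddle connections. A crooked curve $\alpha$ runs over such a pair, and so for all $A\in\SL$,
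\[
  l_\alpha(Aq)\geq|Av|+|Av'|\geq2\sqrt{|Av\wedge Av'|}\geq2\sqrt{\delta}.
\]

(ii) Let $X$ be the closure of $\mcg\cdot\SL\cdot q$ in $\Qk$. Since $q$ is not a Veech surface, Theorem~\ref{paths} gives a path $q_t$ in $X$ with $q_1\notin\SL\cdot q_0$. By Lemma~\ref{rigidity}, some curve $\alpha$ is straight on $q_0$ and crooked on $q_1$. By Proposition~\ref{continuity}, $\lsl_\alpha(q_t)$ takes every value in $[0,a]$, where $a=\lsl_\alpha(q_1)>0$. Each $q_t$ is a limit of surfaces $f^*(Aq)$, and
\[
  \lsl_\alpha\big(f^*(Aq)\big)=\lsl_{f(\alpha)}(q).
\]
Using continuity again, every number in $[0,a]$ is a limit of infimal lengths of curves on $q$. The positive ones among these lengths belong to crooked curves, which completes the proof.
\end{proof}

\end{document}
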